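\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\tCont}{\widetilde{\mathrm{Cont}}_0}
\newcommand{\tSp}{\widetilde{\mathrm{Sp}}}
\newcommand{\len}{\mathrm{length}_V}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{mainthm}{\sc Theorem}[subsection]
\newtheorem{mainprop}[mainthm]{\sc Proposition}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\newtheorem{mainrem}[mainthm]{\sc Remark}
\newtheorem{mainque}[mainthm]{\sc Question}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

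\title{Flexibility and its price for Lorentz--Finsler metrics on contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbondandolo, Benedetti and Polterovich proved that bi-invariant Lorentz distances on the universal cover of the contactomorphism group of $\RP^{2n-1}$ are trivial. We prove this for every closed contact manifold. We then determine how complex a long positive path has to be. On the circle, the positive paths that are generated by trigonometric polynomials of degree at most $k$ and stay below a diffeomorphism $\psi$ have bounded Lorentz--Finsler length if and only if $\psi^k\leq \id+1$, and we find the sharp length bound below the translation by $1/k$. On $\RP^{2n-1}$ with $n\geq 2$, the corresponding threshold for spherical harmonics has order $1/k^2$. Up to a time of this order, the standard Reeb flow is the unique longest path. These results answer four questions of the above authors.
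\end{abstract}

\tableofcontents

\section*{Introduction and main results}
\addcontentsline{toc}{section}{Introduction and main results}

Assign to a positive vector field $H\partial_x$ on the circle $\T=\R/\Z$ the harmonic mean $V(H)$ of the function $H$. Integrating $V$ along an increasing path of diffeomorphisms defines the length of the path, and the uniform rotation from $0$ to $\tau$ has length $\tau$. Much longer paths fit below the same rotation. Indeed, for any $\Gamma>0$ the flow of $\Gamma\sin^2(\pi kx)\,\partial_x$ moves no point by more than $\frac1k$. Composing this flow with a rotation of speed $\epsilon$, we get a path which stays below the rotation by $\frac1k+\epsilon$. Its length is $V(\epsilon+\Gamma\sin^2(\pi kx))$, and this tends to infinity with $\Gamma$.

This variant of \cite[Example 13.2]{abp} displays two phenomena which were discovered by Abbondandolo, Benedetti and Polterovich in their study of the Lorentz--Finsler geometry of contactomorphism groups. The first is flexibility: arbitrarily long positive paths exist arbitrarily close to the identity. The second is that flexibility has a price, which in the example is the number $k$ of harmonics. In \cite{abp}, the first phenomenon is established for real projective spaces. The second is established for the circle, with a gap of a factor four between the upper and the lower threshold.

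Several questions from \cite{abp} have been answered since. Hedicke \cite{hed2} studied the causal structure of the positively elliptic region of $\mathrm{Sp}(2n)$ and proved its global hyperbolicity. Allais and Arlove \cite{aa1} constructed time functions on all orderable contactomorphism groups. The questions treated here have, to our knowledge, remained open.

After fixing the notation (Section \ref{secA}), we show that flexibility holds on every closed contact manifold (Section \ref{secB}). We then compute its price exactly on the circle (Section \ref{secC}), and up to a dimensional constant on projective spaces, where the answer has a different order of magnitude (Section \ref{secD}). Statements of \cite{abp} are quoted with the numbering of the arXiv version.

\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}

\subsection{Positive paths and their length}
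\label{secA}

Let $\xi$ be a co-oriented contact structure on a closed connected manifold $M$ of dimension $2n-1$. Fix a defining contact form $\alpha$, with Reeb vector field $R$. A function $H$ on $M$ determines a contact vector field $X_H$ by
\[
\alpha(X_H)=H,\qquad \imath_{X_H}\di\alpha=-\di H+R(H)\,\alpha .
\]
A time-dependent Hamiltonian $H$ generates a path $\phi_H^t$ starting at the identity. We regard it as a path in the universal cover $\tCont(M,\xi)$ of the identity component of the contactomorphism group. The Reeb flow, generated by $H=1$, is denoted by $e_t$.

A path is {\it positive} (resp.\ {\it non-negative}) if its Hamiltonian is. We write $\phi_0\ll\phi_1$ (resp.\ $\phi_0\leq\phi_1$) if such a path goes from $\phi_0$ to $\phi_1$. Both relations are transitive and bi-invariant, and $(M,\xi)$ is called {\it orderable} if $\leq$ is a partial order \cite{ep}. We shall often use the elementary comparison principles
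\begin{equation}
\label{comparison}
H\leq K\;\Rightarrow\;\phi_H^1\leq\phi_K^1,\qquad\quad
\int_0^T\max_M|H_t|\,\di t\leq a\;\Rightarrow\; e_{-a}\leq\phi_H^T\leq e_a .
\end{equation}
The bi-invariant Lorentz--Finsler metric of \cite{abp} and the induced length of positive paths are
\[
V(H):=\Bigl(\int_M H^{-n}\,\alpha\wedge\di\alpha^{n-1}\Bigr)^{-\frac1n},\qquad
\len\bigl(\{\phi_H^t\}_{t\in[0,1]}\bigr):=\int_0^1V(H_t)\,\di t .
\]
One extends $V$ by zero to non-negative functions which vanish somewhere. The {\it Lorentz distance} $\mathrm{dist}_V(\phi_0,\phi_1)$ is the supremum of the lengths of the non-negative paths from $\phi_0$ to $\phi_1$, and is zero if there are none.

\subsection{Bi-invariant Lorentz distances on $\tCont(M,\xi)$}
\label{secB}

Theorem K.2 of \cite{abp} says that on $\tCont(\RP^{2n-1},\xi_{\rm st})$ every bi-invariant Lorentz distance takes only the values $0$ and $+\infty$. Its proof relies on the linear symplectic group. Question K.3 of \cite{abp} asks whether the same holds for all orderable contact manifolds, and this is left open there even for $\mathrm{dist}_V$. The answer is yes, and orderability plays no role.

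\begin{mainthm}
\label{trivial}
Let $(M,\xi)$ be any closed co-oriented contact manifold. Assume that $d:\tCont(M,\xi)\times\tCont(M,\xi)\to[0,+\infty]$ is bi-invariant and satisfies:
\begin{enumerate}[(i)]
\item $d(\phi_0,\phi_1)>0$ whenever $\phi_0\ll\phi_1$;
\item $d(\phi_0,\phi_2)\geq d(\phi_0,\phi_1)+d(\phi_1,\phi_2)$ whenever $\phi_0\leq\phi_1\leq\phi_2$.
\end{enumerate}
Then $d(\phi_0,\phi_1)=+\infty$ whenever $\phi_0\ll\phi_1$. In particular, this holds for $d=\mathrm{dist}_V$.
\end{mainthm}

By (ii), the conclusion extends to pairs joined by a non-negative path which is positive at some instant, which is the formulation of \cite{abp}. As in that paper, we deduce the theorem from the existence of small elements lying in the strict past of one of their own conjugates. The new point is that such elements exist on every contact manifold.

\begin{mainprop}
\label{conjugate}
For every $\epsilon>0$ there are $\psi,g\in\tCont(M,\xi)$ such that
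\[
\id\leq\psi\leq e_\epsilon\qquad\mbox{and}\qquad\psi\ll g\psi g^{-1}.
\]
\end{mainprop}

In Section \ref{trivialsec} we build $\psi$ and $g$ from the contact version, due to Ibort, Mart\'inez-Torres and Presas \cite{imp}, of Donaldson's approximately holomorphic sections \cite{don}. Their real and imaginary parts play the role of $\cos kx$ and $\sin kx$.

\begin{mainrem}
{\rm Theorem \ref{trivial} is a Lorentzian counterpart of the discreteness of bi-invariant distances \cite{fpr}. Bi-invariance is essential, by Hedicke's construction in \cite{hed1}. So is assumption (i). On the circle, the largest integer $m\geq0$ with $\phi_0+m\leq\phi_1$ (or zero, if there is none) is a finite and non-zero bi-invariant function satisfying (ii).}
\end{mainrem}

\subsection{Sharp length bounds in $\mathrm{Diff}_1(\R)$}
\label{secC}

For $M=\T$ and $\alpha=\di x$, the group $\tCont(M,\xi)$ is the group $\mathrm{Diff}_1(\R)$ of diffeomorphisms of $\R$ commuting with $x\mapsto x+1$, with the pointwise order. Let $\PP_k$ be the space of real trigonometric polynomials of degree at most $k$ on $\T$. By a {\it $\PP_k$-path} we mean a positive path $\{\phi_t\}_{t\in[0,1]}$ with $\phi_0=\id$ whose Hamiltonian belongs to $\PP_k$ at every instant. For $\psi\gg\id$ we set
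\begin{equation}
\label{ellk}
\ell_k(\psi):=\sup\bigl\{\len(\{\phi_t\})\bigm|\{\phi_t\}\mbox{ is a $\PP_k$-path with }\phi_1\leq\psi\bigr\}.
\end{equation}
By \cite[Theorem L.1]{abp}, a $\PP_k$-path with $\phi_1\leq\id+\frac{s}{4k}$, $s<1$, has length at most $\frac1{1-s}\int_0^1(\phi_1(x)-x)\,\di x$, while $\ell_k(\psi)=+\infty$ if $\psi>\id+\frac1k$. The first statement uses an $L^1$-Bernstein inequality of Nazarov. Remark L.2 of \cite{abp} asks how to close the gap between $\frac1{4k}$ and $\frac1k$. The next result closes it, with a sharp bound. Here $\arccot$ takes values in $(0,\pi)$.

\begin{mainthm}
\label{sharp}
Every $\PP_k$-path with $\phi_1<\id+\frac1k$ satisfies
\begin{equation}
\label{cotbound}
\len(\{\phi_t\})\leq\frac1{\pi k}\arccot\int_0^1\cot\bigl(\pi k(\phi_1(x)-x)\bigr)\,\di x .
\end{equation}
Equality holds for autonomous Hamiltonians of the form $a_0+a_1\cos(2\pi kx)+a_2\sin(2\pi kx)$.
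\end{mainthm}

The right-hand side of (\ref{cotbound}) is at most $\max(\phi_1-\id)$. If $\phi_1\leq\id+\frac1{2k}$, it is also at most $\int_0^1(\phi_1(x)-x)\,\di x$, by Jensen's inequality. So the factor $\frac1{1-s}$ above can be dropped. Applying the theorem on $[0,T]$ and letting $T\uparrow1$, we also cover the end-point $\frac1k$ and obtain
\[
\ell_k(\id+\tau)=\tau\quad\mbox{for }0<\tau\leq\tfrac1k,\qquad\ell_k(\id+\tau)=+\infty\quad\mbox{for }\tau>\tfrac1k .
\]

This leaves out those $\psi$ whose displacement is smaller than $\frac1k$ at some points and larger at others. The following criterion decides all cases.

\begin{mainthm}
\label{dichotomy}
Let $\psi\in\mathrm{Diff}_1(\R)$ satisfy $\psi>\id$, and let $\psi^k$ be its $k$-th iterate. Then
\[
\ell_k(\psi)<+\infty\qquad\Longleftrightarrow\qquad\psi^k(x)\leq x+1\quad\forall x\in\R .
\]
\end{mainthm}

In particular, $\ell_k(\psi)$ is finite if the translation number of $\psi$ is less than $\frac1k$, and infinite if it is greater. The criterion is invariant under conjugacy, although the space $\PP_k$ is not. These theorems are proven in Sections \ref{sharpsec} and \ref{dichotomysec}.

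\subsection{Length bounds on $\tCont(\RP^{2n-1},\xi_{\rm st})$}
\label{secD}

Endow $\RP^{2n-1}$ with the contact form induced by $\lambda_0=\frac12\sum_j(x_j\di y_j-y_j\di x_j)$ on the unit sphere. Its Reeb flow has period $\frac\pi2$, and the path $\{e_t\}_{t\in[0,\tau]}$ has length $v_n\tau$, where $v_n:=V(1)=2^{1/n}/\pi$. Now let $\PP_k$ be the space of restrictions to $S^{2n-1}$ of even polynomials of degree at most $2k$. This is the span of the spherical harmonics of degree $0,2,\dots,2k$, and for $n=1$ it corresponds to the space of Section \ref{secC}. We define $\PP_k$-paths and $\ell_k$ as before.

Question M.1 of \cite{abp} asks whether $\ell_k(e_\tau)$ is finite for some $\tau>0$ depending on $k$. The bound available so far, \cite[Theorem M.3]{abp}, is for Hamiltonians which are pinched between two multiples of a quadratic form. We answer the question positively, with the optimal length bound and the optimal order of the threshold.

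\begin{mainthm}
\label{projective}
For every $n\geq2$ there are positive numbers $c,C,k_0$, depending only on $n$, such that the following holds for all $k\in\N$.
\begin{enumerate}[(i)]
\item If $0<\tau\leq c/k^2$, then $\ell_k(e_\tau)=v_n\tau$. The supremum is achieved only by the reparametrizations of $\{e_t\}_{t\in[0,\tau]}$.
\item If $\tau\geq C/k^2$, then $\ell_k(e_\tau)=+\infty$. If moreover $k\geq k_0$, then the supremum is already infinite over autonomous $\PP_k$-paths.
\end{enumerate}
\end{mainthm}

The change from $1/k$ to $1/k^2$ has a geometric reason. The zero set of a polynomial of degree $k$ can cut the manifold into cells of width $1/k$. On the circle, a flow which is confined to such a cell is limited by the length of the cell. In higher dimension it is limited by the symplectic area of a cross-section, because thin tubes around closed Reeb orbits can be squeezed. Statement (i) is proven in Section \ref{rigidsec} and statement (ii) in Section \ref{flexsec}.

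Every $\psi\gg\id$ satisfies $\psi\geq e_{C/k^2}$ for large $k$. So (ii) gives a negative answer to Question M.6 of \cite{abp}, which asks for a length bound for autonomous paths like the one which holds on the circle.

\begin{maincor}
If $n\geq2$ and $\psi\gg\id$ in $\tCont(\RP^{2n-1},\xi_{\rm st})$, then there are arbitrarily long autonomous positive paths $\{\phi_t\}_{t\in[0,1]}$ with $\phi_0=\id$ and $\phi_1\leq\psi$.
\end{maincor}

Our constants $c$ and $C$ are far apart, so the exact threshold for $n\geq2$ remains unknown.

\begin{mainque}
Let $\tau_k:=\sup\{\tau\mid\ell_k(e_\tau)<+\infty\}$. Does $k^2\tau_k$ converge? Is $\ell_k(e_\tau)=v_n\tau$ for all $\tau\leq\tau_k$, as on the circle?
\end{mainque}

\numberwithin{equation}{section}

\section{Proof of Theorem \ref{trivial}}
\label{trivialsec}

Fix a complex structure $J$ on $\xi$ which is compatible with $\di\alpha$. Let $\langle\cdot,\cdot\rangle$ be the metric which equals $\di\alpha(\cdot,J\cdot)$ on $\xi$ and makes $R$ a unit normal to $\xi$. For $s:M\to\C$, denote by $\partial s$ and $\bar\partial s$ the complex linear and anti-linear parts of $\di s|_\xi$. We use the main theorem of \cite{imp}, in the form stated by Giroux in \cite[proof of Th\'eor\`eme 10]{gir}.

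\begin{thm}[Ibort, Mart\'inez-Torres, Presas]
\label{IMP}
There are constants $C,\eta>0$ and smooth functions $s_k:M\to\C$, defined for all large $k\in\N$, such that
\[
|s_k|\leq C,\qquad|\di s_k-iks_k\alpha|\leq Ck^{\frac12},\qquad|\bar\partial s_k|\leq C
\]
everywhere, and $|\partial s_k|\geq\eta k^{\frac12}$ at each point where $|s_k|\leq\eta$.
\end{thm}

If $\dim M=1$, we may take $M=\R/2\pi\Z$ and $\alpha=\di x$, and then $s_k(x)=\e^{ikx}$ has these properties.

For a contactomorphism $\psi$ with $\psi^*\alpha=f\alpha$ and a Hamiltonian $H$, we write $\psi^*H:=(H\circ\psi)/f$. This is the Hamiltonian of the pull-back of $X_H$. We set $\psi_*:=(\psi^{-1})^*$. Both operations are linear and preserve positivity.

\begin{proof}[Proof of Proposition \ref{conjugate}]
Write $s=s_k=K+iL$ with $K,L$ real. Let $f_t$ be defined by $(\phi_K^t)^*\alpha=f_t\alpha$. Since $\mathcal L_{X_K}\alpha=R(K)\alpha$, we have $\partial_t\log f_t=R(K)\circ\phi_K^t$, and therefore
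\begin{equation}
\label{derivative}
\frac{\di}{\di t}(\phi_K^t)^*L=(\phi_K^t)^*B,\qquad\mbox{where }B:=\di L(X_K)-R(K)L .
\end{equation}
We first show that $B$ is large. If $\nabla$ denotes the gradient along $\xi$, then $X_K=KR+J\nabla K$. In the operator norm, $|\partial s|=\frac12|\nabla K-J\nabla L|$ and $|\bar\partial s|=\frac12|\nabla K+J\nabla L|$. Hence
\[
B=KR(L)-LR(K)+\langle J\nabla K,\nabla L\rangle=\mathrm{Im}\bigl(\bar s\,R(s)\bigr)+|\partial s|^2-|\bar\partial s|^2 .
\]
Theorem \ref{IMP} gives $|R(s)-iks|\leq Ck^{\frac12}$. So, for large $k$,
\[
B\geq k|s|^2+|\partial s|^2-C^2k^{\frac12}-C^2\geq\tfrac12\eta^2k .
\]
Set $\delta:=1/(Ck)$. From $|R(K)|\leq2Ck$ we get $\frac19\leq f_t\leq9$ for $t\in[0,\delta]$. Integrating (\ref{derivative}), we find
\begin{equation}
\label{gain}
(\phi_K^\delta)^*L\geq L+\frac{\eta^2}{18\,C}.
\end{equation}
Next, the $t$-derivative of $\e^{-ikt}s\circ e_t$ has modulus at most $Ck^{\frac12}$. Thus $L$ is almost invariant under $e_{2\pi/k}$:
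\begin{equation}
\label{loss}
|L\circ e_{2\pi/k}-L|\leq2\pi Ck^{-\frac12}.
\end{equation}
Now define $\psi:=e_{2\pi/k}\,\phi_K^\delta$. By (\ref{gain}) and (\ref{loss}),
\[
\psi^*L=(\phi_K^\delta)^*(L\circ e_{2\pi/k})\geq L+\frac{\eta^2}{18\,C}-18\pi Ck^{-\frac12}>L
\]
for large $k$. The path $t\mapsto\phi_L^t\psi\phi_L^{-t}$ is generated by
\[
L-(\phi_L^t\psi)_*L=(\phi_L^t\psi)_*(\psi^*L-L),
\]
so it is positive (compare \cite[Lemma 12.1]{abp}). Therefore $\psi\ll g\psi g^{-1}$ with $g:=\phi_L^1$.

Finally, $\delta\max|K|\leq\frac1k$, and (\ref{comparison}) gives $e_{(2\pi-1)/k}\leq\psi\leq e_{(2\pi+1)/k}$. It remains to take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
By bi-invariance we may assume $\phi_0=\id$. Then $e_\epsilon\leq\phi_1$ for some $\epsilon>0$, by (\ref{comparison}). With $\psi$ and $g$ as in Proposition \ref{conjugate},
\[
d(\id,\psi)=d(\id,g\psi g^{-1})\geq d(\id,\psi)+d(\psi,g\psi g^{-1}).
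\]
The last term is positive, so $d(\id,\psi)=+\infty$. Since $\id\leq\psi\leq\phi_1$, property (ii) yields $d(\id,\phi_1)=+\infty$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
\label{sharpsec}

In this section and the next, $\kappa:=\pi k$ and integrals without limits are over $[0,1]$. Here $V(H)=(\int H^{-1})^{-1}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{CS}
\int Hf^2\geq V(H)\Bigl(\int f\Bigr)^2
\end{equation}
for $H>0$ and real $f$. The bound on the degree enters only through the following Bernstein type inequality.

\begin{lem}
\label{fisher}
Every positive $H\in\PP_k$ satisfies
\[
\int\Bigl(H-\frac{H'^2}{4\kappa^2H}\Bigr)\geq V(H).
\]
\end{lem}

\begin{proof}
By the Fej\'er--Riesz theorem, $H(x)=|P(\e^{2\pi ix})|^2$ for a polynomial $P$ of degree at most $k$ without zeros in the closed unit disk. The restriction of $P$ to the unit circle has winding number zero, so
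\[
p(x):=\e^{-i\kappa x}P(\e^{2\pi ix})=\sqrt{H(x)}\,\e^{-i\vartheta(x)},\qquad\mbox{with }\int\vartheta'=\kappa .
\]
The frequencies $2\pi j-\kappa$, $0\leq j\leq k$, of $p$ lie in $[-\kappa,\kappa]$. Parseval's identity and (\ref{CS}) give
\[
\kappa^2\int H\geq\int|p'|^2=\int\frac{H'^2}{4H}+\int H\vartheta'^2\geq\int\frac{H'^2}{4H}+\kappa^2V(H).\qedhere
\]
\end{proof}

For $\phi\in\mathrm{Diff}_1(\R)$ with $\id<\phi<\id+\frac1k$, we define
\[
m(\phi):=\int\cot\bigl(\kappa(\phi(x)-x)\bigr)\,\di x,\qquad\Theta(\phi):=\frac1\kappa\arccot m(\phi)\in\Bigl(0,\frac1k\Bigr).
\]
If $\phi$ moves with Hamiltonian $H$, that is with velocity $H\circ\phi$, then the derivative of $\Theta$ is
\begin{equation}
\label{DTheta}
D_\phi(H):=\frac1{1+m(\phi)^2}\int\frac{H(\phi(x))}{\sin^2(\kappa(\phi(x)-x))}\,\di x .
\end{equation}
The next lemma says that $\Theta$ is a calibration for $\PP_k$-paths.

\begin{lem}
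\label{calibration}
We have $D_\phi(H)\geq V(H)$ for every such $\phi$ and every positive $H\in\PP_k$.
\end{lem}

\begin{proof}
We change variable to $y=\phi(x)$, and set $a(y):=y-\phi^{-1}(y)$ and $\gamma:=\cot(\kappa a)$. Then
\[
\di x=(1-a')\,\di y,\qquad\gamma'=-\kappa(1+\gamma^2)a' .
\]
The product $\gamma a'$ is the derivative of a periodic function, so $m(\phi)=\int\gamma\,\di y$. We integrate by parts and complete the square:
\[
\begin{split}
(1+m(\phi)^2)D_\phi(H)&=\int H(1+\gamma^2)(1-a')\,\di y=\int\Bigl(H(1+\gamma^2)-\frac{H'\gamma}\kappa\Bigr)\di y\\
&=\int H\Bigl(\gamma-\frac{H'}{2\kappa H}\Bigr)^2\di y+\int\Bigl(H-\frac{H'^2}{4\kappa^2H}\Bigr)\di y .
\end{split}
\]
Since $\int H'/H=0$, the first integral on the last line is at least $V(H)\,m(\phi)^2$, by (\ref{CS}). The second one is at least $V(H)$, by Lemma \ref{fisher}.
\end{proof}

A path as in Theorem \ref{sharp} satisfies $\id<\phi_t<\id+\frac1k$ for $t\in(0,1]$, and $\Theta(\phi_t)\to0$ as $t\to0$. Therefore
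\[
\len(\{\phi_t\})=\int_0^1V(H_t)\,\di t\leq\int_0^1D_{\phi_t}(H_t)\,\di t=\Theta(\phi_1),
\]
which is (\ref{cotbound}).

It remains to check the equality for $H=a_0+a_1\cos(2\pi kx)+a_2\sin(2\pi kx)$. Here we can take $P(z)=P_0+P_kz^k$, so that $p''=-\kappa^2p$. Then $H\vartheta'=-\mathrm{Im}(\bar pp')$ is constant, and hence $\vartheta'=\kappa V/H$, where $V:=V(H)$. For $y=\phi_1(x)$ it follows that $\vartheta(y)-\vartheta(x)=\kappa V$. This number is less than $\vartheta(x+\frac1k)-\vartheta(x)=\pi$. With $a$ and $\gamma$ as above for $\phi=\phi_1$, we have $p(x)=p(y)\cos(\kappa a)-\kappa^{-1}p'(y)\sin(\kappa a)$, that is,
\[
\frac{p(x)}{p(y)}=\sin(\kappa a)\Bigl(\gamma-\frac{H'}{2\kappa H}+i\frac VH\Bigr),
\]
where the right-hand side is evaluated at $y$. The left-hand side has argument $\kappa V$, so $\gamma=\frac{H'}{2\kappa H}+\frac VH\cot(\kappa V)$. Integration gives $m(\phi_1)=\cot(\kappa V)$, that is, $\Theta(\phi_1)=V$. This completes the proof of Theorem \ref{sharp}.

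\section{Proof of Theorem \ref{dichotomy}}
\label{dichotomysec}

Assume first that $\psi^k\leq\id+1$. The map
\[
h:=\frac1k\sum_{j=0}^{k-1}\psi^j
\]
belongs to $\mathrm{Diff}_1(\R)$ and satisfies $h\circ\psi=h+\frac1k(\psi^k-\id)\leq h+\frac1k$. Let $\{\phi_t\}$ be a $\PP_k$-path with Hamiltonian $H$ and $\phi_1\leq\psi$. The conjugate path $\tilde\phi_t:=h\phi_th^{-1}$ has the same length, and
\[
\id<\tilde\phi_t<\id+\tfrac1k\qquad\forall t\in(0,1).
\]
Its Hamiltonian $\tilde H_t=(h'H_t)\circ h^{-1}$ need not belong to $\PP_k$. We show that it is uniformly comparable to an element of $\PP_k$.

Choose $\Lambda\geq1$ with $\Lambda^{-1}\leq h'\leq\Lambda$, and fix $t$. Splitting the Fej\'er--Riesz polynomial of $H_t$ into linear factors, we can write
\[
H_t(x)=b\prod_{j=1}^l\bigl(\delta_j+\sin^2\pi(x-x_j)\bigr),\qquad l\leq k,\quad b,\delta_j>0 .
\]
Define
\[
\hat H(y):=b\prod_{j=1}^l\bigl(\delta_j+\sin^2\pi(y-h(x_j))\bigr)\in\PP_k .
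\]
The map $h$ changes distances on $\T$ by a factor of at most $\Lambda$, and $r\mapsto\sin\pi r$ is concave and increasing on $[0,\frac12]$. So $|\sin\pi(h(x)-h(x_j))|$ and $|\sin\pi(x-x_j)|$ differ by a factor of at most $\Lambda$, and
\[
\Lambda^{-2k-1}\hat H\leq\tilde H_t\leq\Lambda^{2k+1}\hat H .
\]
Both $V$ and the functional (\ref{DTheta}) are monotone and $1$-homogeneous in $H$. By Lemma \ref{calibration},
\[
\frac{\di}{\di t}\Theta(\tilde\phi_t)=D_{\tilde\phi_t}(\tilde H_t)\geq\Lambda^{-2k-1}V(\hat H)\geq\Lambda^{-4k-2}V(\tilde H_t).
\]
Since $\Theta$ takes values in $(0,\frac1k)$, we conclude that $\ell_k(\psi)\leq\Lambda^{4k+2}/k$.

Conversely, assume that $\psi^k(y_0)>y_0+1$ for some $y_0$. For small $\epsilon>0$, the diffeomorphism $\chi:=\psi-\epsilon$ still satisfies $\chi>\id$ and $\chi^k(y_0)>y_0+1$. Let $l\leq k$ be the first index with $\chi^l(y_0)\geq y_0+1$. Set $y_j:=\chi^j(y_0)$ for $j<l$, and $y_l:=y_0+1$. Then $y_j<y_{j+1}\leq\psi(y_j)-\epsilon$ for $0\leq j<l$.

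The function $G(x):=\prod_{j<l}\sin^2\pi(x-y_j)$ belongs to $\PP_k$. For $\Gamma>0$, the path $\phi_t:=\phi_{\Gamma G}^t+\epsilon t$ is generated by $\epsilon+\Gamma G(x-\epsilon t)$, so it is a $\PP_k$-path. The flow of $\Gamma G$ fixes the points $y_j$, and hence
\[
\phi_1(x)\leq y_{j+1}+\epsilon\leq\psi(y_j)\leq\psi(x)\qquad\forall x\in[y_j,y_{j+1}].
\]
Thus $\phi_1\leq\psi$. The length of this path is $V(\epsilon+\Gamma G)$, which tends to infinity with $\Gamma$ by dominated convergence. This proves Theorem \ref{dichotomy}.

\section{Generating functions and proof of Theorem \ref{projective} (i)}
\label{rigidsec}

We identify $\R^{2n}$ with $\C^n$ and denote by $J_0$ the multiplication by $i$. Then $\omega_0(u,v)=J_0u\cdot v$ and $\lambda_0=\frac12\omega_0(z,\di z)$. Functions on $\RP^{2n-1}$ are extended to even $2$-homogeneous functions $F$ on $\R^{2n}$. The corresponding contact isotopies lift to the flows of the vector fields $J_0\nabla F$. These consist of odd, $1$-homogeneous diffeomorphisms of $\R^{2n}\setminus\{0\}$ preserving $\lambda_0$. In this picture, $e_t(z)=\e^{2it}z$.

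We write $\langle F\rangle$ for the mean of $F$ on $S^{2n-1}$, and $\max F$ for its maximum there. Thus $V(H)=v_n\langle H^{-n}\rangle^{-1/n}$. From now on, all constants depend only on $n$.

The only input from contact rigidity is Givental's asymptotic nonlinear Maslov index \cite{giv}; see also \cite{ep,bs} and \cite[Section K]{abp}. This is a function $\nu:\tCont(\RP^{2n-1},\xi_{\rm st})\to\R$ which is non-decreasing with respect to $\leq$ and restricts to the homogeneous Maslov quasimorphism $\mu$ on $\tSp(2n)$. We recall that $\mu$ is conjugacy invariant and additive under direct sums. It has the value $\frac\theta{2\pi}$ on the planar rotation by $\theta$.

The next lemma is a form of the $C^1$-local flatness of the order, which was studied by Allais and Arlove \cite{aa2} and, for lens spaces, rests on the spectral selectors of \cite{aas}. We give a direct proof of the statement we need.

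\begin{lem}
\label{local}
Let $\{\psi_t\}_{t\in[0,T]}$ be a piecewise smooth path starting at the identity such that $|\di\psi_t-\id|\leq\frac1{4n}$ on $\R^{2n}\setminus\{0\}$ for all $t$. If $\psi_T\leq\id$, then $\omega_0(z,\psi_T(z))\leq0$ for all $z$.
\end{lem}

\begin{proof}
Set $\epsilon:=\frac1{2n}$. Let $\mathcal S$ be the convex set of even $2$-homogeneous functions $S$, smooth away from the origin, with $|\nabla^2S|\leq\epsilon$. For $S\in\mathcal S$ the gradient $\nabla S$ is $\epsilon$-Lipschitz, so the equations
\[
z=w-\tfrac12J_0\nabla S(w),\qquad Z=w+\tfrac12J_0\nabla S(w)
\]
define a diffeomorphism $\psi_S:z\mapsto Z$ of $\R^{2n}\setminus\{0\}$. Euler's identity gives $S(w)=\frac12\omega_0(z,Z)$. For independent variables $z,Z$ and $w=\frac12(z+Z)$, one has
\[
\tfrac12\omega_0(Z,\di Z)-\tfrac12\omega_0(z,\di z)=\di\bigl(\tfrac12\omega_0(z,Z)\bigr)-\omega_0(\di w,Z-z).
\]
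This identity has three consequences.

First, $\psi_S$ preserves $\lambda_0$. As $\mathcal S$ is convex, $\psi_S$ has a preferred lift to the universal cover, which we denote by the same symbol. Second, the Hamiltonian of a path $\psi_{S_t}$ has the value $\partial_tS_t(w)$ at $Z$. So $S\leq S'$ implies $\psi_S\leq\psi_{S'}$. Third, each map $\psi_t$ in the statement equals $\psi_{S_t}$, where
\[
S_t\bigl(\tfrac12(z+\psi_t(z))\bigr):=\tfrac12\omega_0(z,\psi_t(z)).
\]
Here $S_t\in\mathcal S$, because $|\nabla^2S_t|\leq\frac1{4n}(1-\frac1{8n})^{-1}\leq\epsilon$. We must therefore prove that $\psi_S\leq\id$ implies $S\leq0$.

Suppose that $\psi_S\leq\id$ and $a:=\max S>0$. After a unitary conjugacy, the maximum is achieved at the first basis vector $w_0$. Then $\nabla S(x_1w_0)=2ax_1w_0$ for all $x_1\in\R$, and $2a\leq\epsilon$. For $v\perp w_0$, Taylor's formula gives
\[
S(x_1w_0+v)\geq ax_1^2-\tfrac\epsilon2|v|^2=:Q(x_1w_0+v).
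\]
The quadratic form $Q$ is in $\mathcal S$, so $\psi_Q\leq\psi_S\leq\id$. Now $\psi_Q$ is linear. It is the direct sum of an element $h\in\tSp(2)$ and of $n-1$ planar rotations by the angle $-\beta$, where $\beta=2\arctan\frac\epsilon2\leq\epsilon$. The element $h$ is hyperbolic, with positive eigenvalues $\lambda^{\pm1}$ and $\mu(h)=0$.

For $s\in[0,\sqrt2]$, consider the lifts with $\mu=0$ of
\[
h_1=\begin{pmatrix}\lambda&-s\\0&\lambda^{-1}\end{pmatrix}\quad\mbox{and}\quad h_2=\begin{pmatrix}\lambda^{-1}&0\\s&\lambda\end{pmatrix},\qquad\mbox{so that}\quad h_1h_2=\begin{pmatrix}1-s^2&-s\lambda\\s\lambda^{-1}&1\end{pmatrix}.
\]
Both are conjugate to $h$. Their product is the identity of $\tSp(2)$ for $s=0$. For $s>0$ it has trace $2-s^2$ and a positive lower left entry, so it is conjugate to a counterclockwise rotation. The angle reaches $\frac\pi2$ at $s=\sqrt2$. Hence there is a product $w$ of two conjugates of $\psi_Q$ in $\tSp(2n)$ with
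\[
\nu(w)=\mu(w)=\frac14-(n-1)\frac\beta\pi\geq\frac14-\frac1{2\pi}>0 .
\]
On the other hand $w\leq\id$, and so $\nu(w)\leq0$. This is a contradiction.
\end{proof}

Next we need a localized Bernstein inequality. Fix an orthonormal basis $u_0,\dots,u_d$ of $\R^{2n}$, where $d:=2n-1$.

\begin{lem}
\label{bernstein}
There are constants $r_0\in(0,\frac12)$ and $C_1$, and for every $k$ a probability measure $\sigma_k$ on $S^{2n-1}$, such that
\[
|\nabla^jF(\zeta)|\leq C_1k^j\int|F(gy)|\,\di\sigma_k(y),\qquad j=1,2,
\]
whenever $F\in\PP_k$, $g\in\mathrm{SO}(2n)$ and $|\zeta-gu_0|\leq r_0/k$.
\end{lem}

\begin{proof}
Since $\PP_k$ is invariant under rotations, we may assume $g=\id$. Let $\rho_l(\theta)$ be the rotation by $\theta$ in the plane spanned by $u_0$ and $u_l$. Define
\[
\Xi:\R^d\to S^{2n-1},\qquad\Xi(\theta):=\rho_1(\theta_1)\cdots\rho_d(\theta_d)u_0 .
\]
Then $(r,\theta)\mapsto r\,\Xi(\theta)$ gives coordinates near $u_0$. For a suitable $r_0$, the ball of radius $r_0/k$ about $u_0$ lies in a fixed compact part of this chart and in the region $|\theta|\leq1/k$. In these coordinates $F=r^2f(\theta)$, where $f:=F\circ\Xi$ is a trigonometric polynomial of degree at most $2k$ in each variable.

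Fix a Schwartz function $\Phi$ on $\R^d$ whose Fourier transform equals $1$ on $[-2,2]^d$. Then $f$ equals its convolution with $k^d\Phi(k\,\cdot)$. For $|\theta|\leq1/k$ and a multi-index $\beta$ with $|\beta|\leq2$, this gives
\[
|\partial^\beta f(\theta)|\leq\mathrm{const}\cdot k^{|\beta|}\int_{\R^d}|f(\theta')|\,\frac{k^d\,\di\theta'}{(1+k|\theta'|)^{d+1}} .
\]
The mass of the measure in this integral is finite and does not depend on $k$. We take for $\sigma_k$ its normalized push-forward by $\Xi$.
\end{proof}

The two lemmas combine into a quadratic estimate.

\begin{prop}
\label{quadratic}
There are constants $\delta_1,C_2>0$ with the following property. Let $F_t\in\PP_k$ depend piecewise smoothly on $t\in[0,T]$, and set
\[
f:=\int_0^TF_t\,\di t,\qquad b:=\int_0^T|F_t|\,\di t .
\]
If $\max b\leq\delta_1/k^2$ and $\phi_F^T\leq\id$, then
\[
\max f\leq C_2k^2(\max b)^2\qquad\mbox{and}\qquad\langle f\rangle\leq C_2k^2\langle b^2\rangle .
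\]
\end{prop}

\begin{proof}
Let $g\in\mathrm{SO}(2n)$, $z:=gu_0$, $z_t:=\phi_F^t(z)$ and $B(g):=\int b(gy)\,\di\sigma_k(y)\leq\max b$. Let $N_j(t)$ be the maximum of $|\nabla^jF_t|$ on the closed ball of radius $r_0/k$ about $z$. By Lemma \ref{bernstein},
\[
\int_0^TN_j(t)\,\di t\leq C_1k^jB(g)\leq C_1\delta_1k^{j-2},\qquad j=1,2 .
\]
Choose $\delta_1$ such that $C_1\delta_1<r_0$ and $\e^{C_1\delta_1}-1\leq\frac1{4n}$. The case $j=1$ shows that $z_t$ never leaves the ball and that $|z_t-z|\leq C_1kB(g)$. The case $j=2$ and Gr\"onwall's lemma give $|\di\phi_F^t(z)-\id|\leq\frac1{4n}$. As $z$ is an arbitrary unit vector, Lemma \ref{local} applies and yields
\[
0\geq\omega_0(z,z_T)=\int_0^Tz\cdot\nabla F_t(z_t)\,\di t .
\]
By Euler's identity,
\[
z\cdot\nabla F_t(z_t)=2F_t(z_t)-(z_t-z)\cdot\nabla F_t(z_t)\geq2F_t(z)-3N_1(t)|z_t-z| .
\]
Therefore $2f(gu_0)\leq3C_1^2k^2B(g)^2$, which gives the first bound. For the second one, we use $B(g)^2\leq\int b(gy)^2\,\di\sigma_k(y)$ and average over $g$ with respect to the Haar measure.
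\end{proof}

\begin{proof}[Proof of Theorem \ref{projective} (i)]
Set $c:=\min\{\frac{\delta_1}5,\frac1{128C_2}\}$ and let $0<\tau\leq c/k^2$. Let $\{\phi_t\}$ be a $\PP_k$-path with Hamiltonian $H$ and $\phi_1\leq e_\tau$. We pass to a rotating frame by setting
\[
m(t):=\langle H_t\rangle,\qquad\theta(t):=\int_0^tm,\qquad\tilde H_t:=H_t\circ e_{\theta(t)}\in\PP_k .
\]
The path $e_{-\theta(t)}\phi_t$ is generated by $\tilde H_t-m(t)$. Given $T\in(0,1]$, we follow this path up to time $T$ and then use the constant Hamiltonian $\theta(T)-\tau$ for one unit of time. The end-point is $e_{-\tau}\phi_T\leq\id$. The functions of Proposition \ref{quadratic} for the resulting Hamiltonian are
\[
f_T=\int_0^T\tilde H_t\,\di t-\tau,\qquad b_T=\int_0^T|\tilde H_t-m(t)|\,\di t+|\theta(T)-\tau| .
\]
Let $A(T):=\max\int_0^T\tilde H_t\,\di t$, and note that $\theta(T)\leq A(T)$. If $A(T)\leq2\tau$, then $b_T\leq5\tau$ on the sphere and the proposition applies. If $A(T)=2\tau$, it gives $\tau\leq25C_2k^2\tau^2<\tau$, which is absurd. By continuity,
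\begin{equation}
\label{apriori}
\theta(1)\leq A(1)<2\tau .
\end{equation}

Now set $\theta:=\theta(1)$ and $\ell:=\len(\{\phi_t\})/v_n$. By the inequality between power means, $\ell\leq\theta$, with equality only if each $H_t$ is constant on the sphere. This proves the theorem when $\theta\leq\tau$. We are left with showing that $\theta>\tau$ implies $\ell<\tau$.

Assume $\theta>\tau$ and let $b:=\int_0^1|\tilde H_t-m(t)|\,\di t$. The second bound of Proposition \ref{quadratic}, with $T=1$, gives
\[
\theta-\tau\leq2C_2k^2\bigl(\langle b^2\rangle+(\theta-\tau)^2\bigr).
\]
By (\ref{apriori}) we have $2C_2k^2(\theta-\tau)\leq\frac12$, so
\begin{equation}
\label{excess}
\theta-\tau\leq4C_2k^2\langle b^2\rangle .
\end{equation}
We bound $\langle b^2\rangle$ by the deficit $\theta-\ell$. The Cauchy--Schwarz inequality and (\ref{apriori}) give, at every point of the sphere,
\[
b^2\leq\int_0^12(\tilde H_t+m)\,\di t\cdot\int_0^1\bigl(\tilde H_t^{1/2}-m^{1/2}\bigr)^2\di t\leq8\tau\int_0^1\bigl(\tilde H_t^{1/2}-m^{1/2}\bigr)^2\di t .
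\]
Moreover, $V(H_t)/v_n\leq\langle H_t^{1/2}\rangle^2\leq m$, and hence
\[
\bigl\langle(\tilde H_t^{1/2}-m^{1/2})^2\bigr\rangle=2m-2m^{1/2}\langle H_t^{1/2}\rangle\leq2\bigl(m-V(H_t)/v_n\bigr).
\]
Thus $\langle b^2\rangle\leq16\tau(\theta-\ell)$. Inserting this into (\ref{excess}), we get
\[
\theta-\tau\leq64\,C_2k^2\tau\,(\theta-\ell)\leq\tfrac12(\theta-\ell).
\]
So $\ell\leq2\tau-\theta<\tau$, as required.
\end{proof}

\section{Squeezing thin tubes and proof of Theorem \ref{projective} (ii)}
\label{flexsec}

We keep the conventions of the previous section and assume $n\geq2$. On $\CP^{n-1}$ we use the distance $\arccos|\sum_jz_j\bar w_j|$ between the lines spanned by unit vectors $z$ and $w$. By the {\it tube} of radius $r$ about $p\in\CP^{n-1}$ we mean the preimage in $\C^n\setminus\{0\}$ of the closed ball of radius $r$ about $p$.

The next lemma shows that flows in tubes of radius $r$ stay below a Reeb flow of time $O(r^2)$, however large their Hamiltonian is. The idea of bounding an isotopy by contracting its support at a finite cost is used by Hedicke and Shelukhin \cite{hs} for the contact Hofer norm on complements of skeleta, following Courte and Massot \cite{cm}. The dependence on the radius comes from a covering trick of the kind used in \cite{ekp}.

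\begin{lem}
\label{tubes}
Let $N\in\N$ be odd and $r:=\arctan\frac1{2\sqrt N}$. Let $F$ be an autonomous Hamiltonian supported in the union of the tubes of radius $r$ about points of $\CP^{n-1}$ whose mutual distances exceed $12r$. Then $\phi_F^1\leq e_{11/N}$.
\end{lem}

\begin{proof}
Write $z=(z',z_n)$ and $U_a:=\{z\neq0\mid|z'|\leq a|z_n|\}$. This is the tube of radius $\arctan a$ about $[0:\dots:0:1]$. The flow of $K:=-\mathrm{Im}(z_1z_n)$ fixes $z_2,\dots,z_{n-1}$ and is given by
\[
z_1(t)=z_1\cosh t+\bar z_n\sinh t,\qquad z_n(t)=z_n\cosh t+\bar z_1\sinh t .
\]
It preserves $K$ and $|z_n|^2-|z'|^2$. Therefore, for $z\in U_{1/2}$ and $t\geq0$,
\begin{equation}
\label{expand}
z(t)\in U_1,\qquad|z_n(t)|\geq\tfrac14\e^t|z_n|,\qquad|K(z(t))|\leq\tfrac12|z_n|^2\leq8\e^{-2t}|z_n(t)|^2 .
\end{equation}
Choose smooth functions $\chi_1,\chi_2:\R\to[0,1]$ which equal $1$ on $[-2,2]$ and $[-9,9]$, and are supported in $[-3,3]$ and $[-10,10]$, respectively. Set
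\[
K_t:=\chi_1\Bigl(\frac{|z'|}{|z_n|}\Bigr)\,\chi_2\Bigl(\frac{\e^{2t}K}{|z_n|^2}\Bigr)\,K .
\]
This Hamiltonian is supported in $U_3$ and satisfies $|K_t|\leq10\e^{-2t}|z_n|^2$. By (\ref{expand}), it agrees with $K$ near $z(t)$ for each $z\in U_{1/2}$ and $t\geq0$. So it has the same forward orbits as $K$ starting in $U_{1/2}$.

Consider the $N$-fold covering of $\{z_n\neq0\}$ given by
\[
\Pi(z',\rho\e^{i\theta}):=(z',N^{-\frac12}\rho\,\e^{iN\theta}).
\]
It is $1$-homogeneous, preserves $\lambda_0$, and is odd because $N$ is odd. Moreover $\Pi^{-1}(U_a)=U_{a/\sqrt N}$. The Hamiltonian $K_t\circ\Pi$, extended by zero, is supported in the tube of radius $\arctan(3/\sqrt N)\leq6r$. Its modulus on the unit sphere is at most $10\e^{-2t}/N$. Its flow covers that of $K_t$. By (\ref{expand}), on the tube $U_{1/(2\sqrt N)}$ of radius $r$ this flow multiplies $|z_n|$ by at least $\frac14\e^t$, and hence multiplies $|z|$ by at least $\frac18\e^t$.

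Using unitary maps, we place one copy of $K_t\circ\Pi$ about each of the given points. The copies have disjoint supports. Let $g_t$ be the path generated by their sum. By (\ref{comparison}) and the above,
\[
e_{-5/N}\leq g_t\leq e_{5/N},\qquad|g_t(z)|\geq\tfrac18\e^t|z|\quad\forall z\in\mathrm{supp}\,F,
\]
for all $t\geq0$. The element $g_T\phi_F^1g_T^{-1}$ is generated by $F\circ g_T^{-1}$. By $2$-homogeneity, $\max|F\circ g_T^{-1}|\leq64\e^{-2T}\max|F|$, and this is at most $1/N$ for large $T$. Therefore
\[
\phi_F^1=g_T^{-1}\,(g_T\phi_F^1g_T^{-1})\,g_T\leq e_{5/N}\,e_{1/N}\,e_{5/N}=e_{11/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective} (ii)]
Set $k_0:=82n^3$ and assume first that $k\geq k_0$. Let $N$ be the largest odd integer not exceeding $(k/k_0)^2$, so that $N\geq\frac13(k/k_0)^2$. Let $r$ be as in Lemma \ref{tubes}, and set $l:=\lceil40n\sqrt N\rceil$. Then $2n^2l\leq k$.

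We construct an element of $\PP_k$ whose zero set cuts $\CP^{n-1}$ into small cells. Let $q_1,\dots,q_{n^2}$ be the real quadratic forms $|z_a|^2$, $\mathrm{Re}(z_a\bar z_b)$ and $\mathrm{Im}(z_a\bar z_b)$, with $a<b$. On the unit sphere they take values in $[-1,1]$, and they descend to non-constant functions on $\CP^{n-1}$. With $T_l$ the Chebyshev polynomial of degree $l$, define on the unit sphere
\[
G:=\prod_{j=1}^{n^2}T_l(q_j)^2 .
\]
This is an even polynomial of degree $4n^2l\leq2k$, so $G\in\PP_k$. It is non-negative, positive almost everywhere, and invariant under the Reeb flow.

Call {\it cell} a connected component of $\{G>0\}\subset\CP^{n-1}$. The zeros of $T_l$ divide $[-1,1]$ into intervals of length at most $\pi/l$, so each $q_j$ varies by at most $\pi/l$ on a cell. Let $z,w$ be unit vectors representing two points of the same cell, at distance $\delta$. In the Hilbert--Schmidt norm,
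\[
2\sin^2\delta=\|zz^*-ww^*\|^2\leq2n^2\pi^2/l^2 .
\]
Hence every cell has diameter at most
\[
\frac{n\pi^2}{2l}\leq\frac1{8\sqrt N}\leq\frac r2 .
\]

Take a maximal $\frac r2$-separated set $\{p_i\}$ in $\CP^{n-1}$. Every cell is contained in the closed ball of radius $r$ about some $p_i$, and we assign it to one such point. By comparing volumes, there is an integer $C_3$, depending only on $n$, such that no closed ball of radius $12r$ contains more than $C_3$ of the points $p_i$. So these points can be coloured with $C_3$ colours in such a way that points of the same colour are more than $12r$ apart. Each cell inherits the colour of its point.

For $\Gamma>0$, consider the positive autonomous Hamiltonian $H:=\frac1N+\Gamma G\in\PP_k$. Let $\chi$ be a smooth function on $[0,+\infty)$ which vanishes near $0$ and satisfies $\chi(s)\geq s-\frac1N$. The function $\chi(\Gamma G)$ has compact support in the union of the cells. Splitting it according to colour, we find that on the unit sphere
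\[
H\leq\frac2N+F_1+\dots+F_{C_3}.
\]
The functions $F_j$ are smooth and Reeb invariant, they have disjoint supports, and each of them satisfies the assumption of Lemma \ref{tubes}. Their flows commute with each other and with the Reeb flow. By (\ref{comparison}),
\[
\phi_H^1\leq e_{2/N}\,\phi_{F_1}^1\cdots\phi_{F_{C_3}}^1\leq e_{(2+11C_3)/N}\leq e_{C/k^2},\qquad\mbox{where }C:=3(2+11C_3)k_0^2 .
\]
This bound does not depend on $\Gamma$. The length of $\{\phi_H^t\}_{t\in[0,1]}$ is $V(\frac1N+\Gamma G)$, which tends to infinity with $\Gamma$ by dominated convergence. This proves the theorem for $k\geq k_0$.

If $k<k_0$ and $\tau\geq C/k^2$, then $\tau>\frac\pi2$, and $e_\tau$ is the linear rotation by an angle greater than $\pi$. As an element of $\tSp(2n)$, it lies outside the closure of the positively elliptic region. By \cite[Theorem J.1 (ii) and Proposition E.1]{abp}, any such element which is reached from the identity by a positive path is reached by positive paths of linear maps with arbitrarily large $\len$. These are $\PP_1$-paths and hence $\PP_k$-paths, so $\ell_k(e_\tau)=+\infty$ in this case too.
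\end{proof}

\end{document}
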